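\documentclass[preprint,aps,prl]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\M}{{\cal M}}
\newcommand{\eV}{\,{\rm eV}}

\begin{document}

\title{Pseudo-Dirac Neutrinos without Approximate Lepton Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a scheme in which three families of light neutrinos form
pseudo-Dirac pairs although their Majorana masses are comparable to their
Dirac masses. The pairing is enforced to all orders by a mirror parity that
squares to $+1$ on fermions. For three sterile neutrinos with a nonsingular
Dirac mass matrix, we prove that no other symmetry can do this while allowing
a Majorana mass for $\nu_e$. A seesaw model with one soft parity breaking term
admits Majorana masses of $10^{-2}\eV$, seven orders of magnitude above the
solar limit on schemes based on lepton number. It ties the three splittings
and the double beta decay amplitude to the active-sterile mixing angles. We
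also give the conditions that the model places on flavor structure and on
cosmology.
\end{abstract}
\maketitle

{\it Introduction.}
A Dirac fermion is a pair of Majorana fermions of equal mass. When an active
and a sterile neutrino form such a pair with a very small mass difference, one
speaks of a pseudo-Dirac, or quasi-Dirac, neutrino~\cite{W,V}. A natural model
needs a symmetry that keeps the difference small, and the standard choice is
lepton number. Chang and Kong~\cite{CK} built a three-family model on this
choice, with a Dirac seesaw for the Dirac masses and a Higgs triplet for much
smaller Majorana masses. Later models use left-right~\cite{BHST},
mirror~\cite{FGT} or Abelian gauge~\cite{FL} symmetries. They too obtain small
splittings from small Majorana masses.

The data have made this route narrow. Solar and atmospheric neutrinos do not
oscillate mainly into sterile states~\cite{SNO}, as was assumed in
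Ref.~\cite{CK}. Solar data now limit the splittings of the first two pairs to
$\delta m^2_{1,2}\lesssim10^{-11}\eV^2$~\cite{GHJ,AFH}, and nucleosynthesis
disfavors $\delta m_3^2\gtrsim10^{-8}\eV^2$~\cite{FGMP}. The second pair has a
mass of at least $8.6\times10^{-3}\eV$, so its Majorana masses must lie below
about $10^{-9}\eV$ unless they cancel. Even a Planck suppressed dimension five
operator, which gives $10^{-5}\eV$, is then far too large. Neutrinoless double
beta decay through the light pairs is likewise regarded as
unobservable~\cite{FGMP}. One may ask whether these restrictions belong to
pseudo-Dirac neutrinos as such, or only to the symmetry chosen to produce them.

In this letter we show that they belong to the symmetry. We replace lepton
number by a parity that exchanges the Standard Model (SM) with a mirror
copy~\cite{mir} and gives the fermions real intrinsic parities. The neutrinos
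are then exactly degenerate in pairs, however badly lepton number is broken.
We prove that this symmetry is the only one with that property, under
assumptions stated below. Breaking it softly gives pseudo-Dirac neutrinos with
an effective double beta decay mass $m_{\beta\beta}$ of up to tens of meV.

The scheme has two costs. The mirror sector must be colder than ours in the
early universe. Also, Majorana and Dirac masses of similar size must be nearly
aligned in flavor space, or sterile neutrinos would appear at the solar and
atmospheric frequencies. The degeneracy does not depend on the alignment, and
we obtain the latter from an approximate family symmetry.

Several ingredients are known. Opposite left- and right-handed Majorana masses
give a degenerate pair at tree level and allow double beta decay~\cite{V}. The
oscillations of unsplit pairs were studied in Ref.~\cite{AFH}. With singlet
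partners, however, the weak interactions spoil the relation, and it is
currently treated as an accidental cancellation~\cite{FGMP}. That a Majorana
particle cannot have real parity is an old observation~\cite{Racah}.
Dyatlov~\cite{Dy} connected real parity with opposite Majorana masses for heavy
mirror fermions sharing the ordinary weak group. There the mirror symmetry is
broken, and the light pairs are degenerate at tree level if two mass matrices
are set equal. A CP symmetry of order four has been used to make two heavy
singlets degenerate~\cite{Iv}. The exact mirror models of
Refs.~\cite{FV,BNV,FGT} have the other relative sign of the Majorana masses,
and get small splittings by suppressing either the Dirac~\cite{BNV} or the
Majorana~\cite{FGT} masses. Sizable double beta decay has also been obtained
from a separate short range interaction~\cite{Gu1}, or by leaving one neutrino
unpaired~\cite{ADM}. To our knowledge, no earlier model protects three
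active-sterile pairs by a symmetry of all its gauge and Yukawa interactions
while leaving both kinds of mass unsuppressed.

{\it Mass scheme and its predictions.}
Let $\psi=(\nu,\nu')$ collect three active and three sterile left-handed
fields, with mass term $-\frac12\psi^T\M\psi+{\rm h.c.}$ The matrix that our
model will produce is
\begin{equation}\label{mass}
\M=\begin{pmatrix} e^{\eta}M_L & D\\ D^T & -e^{-\eta}M_L^*\end{pmatrix},
\qquad M_L=M_L^T,\quad D=D^\dagger ,
\end{equation}
where $\eta$ is small and real. No hierarchy between $M_L$ and $D$ is assumed.
We first work out what it implies, and then turn to its origin.

Let the Pauli matrices act on the index that distinguishes $\nu$ from $\nu'$.
At $\eta=0$, Eq.~(\ref{mass}) is the general symmetric solution of
\begin{equation}\label{inv}
X^T\M X=\M^*,\qquad X=\sigma_2 .
\end{equation}
The matrix $H=\M^\dagger\M$ then obeys $X^\dagger HX=H^*$, so it commutes with
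the antiunitary map $Ju=Xu^*$. Since $J^2=XX^*=-1$, the vectors $u$ and $Ju$
are orthogonal. As in Kramers' theorem, the six masses form three degenerate
pairs, with values $m_{i0}$. For $\eta\neq0$ we have
$\M=e^{\eta\sigma_3/2}\,\M|_{\eta=0}\,e^{\eta\sigma_3/2}$. By the min-max
principle, each singular value changes by a factor between $e^{-|\eta|}$ and
$e^{|\eta|}$. Hence
\begin{equation}\label{gen}
|\delta m_i^2|\le 2m_{i0}^2\sinh 2|\eta|
\end{equation}
for arbitrary $M_L$ and $D$.

Now take the two matrices to be aligned,
\begin{equation}\label{align}
M_L=U^*\,{\rm diag}(l_i)\,U^\dagger,\qquad D=U^*\,{\rm diag}(d_i)\,U^T ,
\end{equation}
where $U$ is the lepton mixing matrix, $l_i=|l_i|e^{i\varphi_i}$, and $d_i$ is
real. In terms of $\nu_\alpha=U_{\alpha i}\nu_i$ and
$\nu'_\alpha=U^*_{\alpha i}\nu'_i$, the matrix $\M$ splits into three blocks.
Opposite rephasings of $\nu_i$ and $\nu_i'$ bring each block to the form
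\begin{equation}
|l_i|\sinh\eta+|l_i|\cosh\eta\;\sigma_3+d_i\,\sigma_1 .
\end{equation}
Its eigenvalues are $|l_i|\sinh\eta\pm m_i$, with
$m_i^2=d_i^2+|l_i|^2\cosh^2\eta$. They are nearly equal and opposite, as for
any pseudo-Dirac pair. The active-sterile angle and the splitting are
\begin{equation}\label{split}
\cos2\theta_i=\frac{|l_i|\cosh\eta}{m_i},\qquad
\delta m_i^2=4m_i^2\cos2\theta_i\,\tanh\eta ,
\end{equation}
and the $ee$ entry of $\M$ gives
\begin{equation}\label{mbb}
m_{\beta\beta}=(1+\tanh\eta)\,
\Bigl|\sum_iU_{ei}^2\,e^{-i\varphi_i}\,m_i\cos2\theta_i\Bigr| .
\end{equation}

Thus $m_{\beta\beta}$ stays finite as the splittings go to zero. Each pair
contributes a fraction $\cos2\theta_i$ of what a Majorana neutrino of the same
mass would contribute. The same angles set the depth of the oscillations seen
by a neutrino telescope~\cite{Bea}. At energy $E$ and distance $x$, neglecting
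redshift and averaging over the fast oscillations,
\begin{equation}
P_{\alpha\beta}=\sum_i|U_{\alpha i}|^2|U_{\beta i}|^2
\Bigl[1-\sin^22\theta_i\,\sin^2\frac{\delta m_i^2x}{4E}\Bigr] .
\end{equation}
Equation~(\ref{split}) also says that $\delta m_i^2/(m_i^2\cos2\theta_i)$ is
the same for all three pairs. This gives two relations among observables with
no free parameter.

At shorter distances the scheme reproduces ordinary three-flavor oscillations.
Each block of $H$ is a multiple of the identity plus a traceless part of
operator norm $|\delta m_i^2|/2$. Without the traceless parts the sterile
states decouple, in vacuum or in matter, and the evolution is the three-flavor
one. Two unitary evolutions differ in norm by at most the integral of the norm
of the difference of their Hamiltonians. For any matter profile, the amplitudes
therefore satisfy
\begin{equation}\label{amp}
|{\cal A}_{\alpha\beta}-{\cal A}^{3\nu}_{\alpha\beta}|
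\le\max_i\frac{|\delta m_i^2|\,x}{4E} .
\end{equation}

As an illustration, take the normal ordering with $m_1=10$~meV,
$\cos2\theta_i=1/2$ and $\eta=2\times10^{-12}$. With
$\Delta m^2_{21}=7.5\times10^{-5}\eV^2$ and
$\Delta m^2_{31}=2.5\times10^{-3}\eV^2$, the spectrum is
\begin{center}
\begin{tabular}{c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
 & $m_i$ (meV) & $d_i$ (meV) & $|l_i|$ (meV) & $\delta m_i^2$ (eV$^2$)\\
$\nu_1$ & 10.0 & 8.7 & 5.0 & $4\times10^{-16}$\\
$\nu_2$ & 13.2 & 11.5 & 6.6 & $7\times10^{-16}$\\
$\nu_3$ & 51.0 & 44.2 & 25.5 & $1\times10^{-14}$
\end{tabular}
\end{center}
For solar neutrinos above $0.2$~MeV, with $x=7.6\times10^{17}\eV^{-1}$, the
right side of Eq.~(\ref{amp}) is at most $0.01$. It is far smaller for
terrestrial sources. With $|U_{ei}|^2\simeq(0.68,\,0.30,\,0.022)$,
$m_{\beta\beta}$ can reach $6$~meV. The same angles give up to $24$~meV for an
inverted hierarchy, just below the present limit of
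$28$--$122$~meV~\cite{KZ}. In a scheme based on lepton number, the splittings
in the table would correspond to Majorana masses of about $10^{-13}\eV$ or less.

{\it A real mirror parity.}
Equation~(\ref{inv}) is useful only if it survives radiative corrections. We
take two copies of the SM, with Higgs doublets $\phi$ and $\phi'$, and identify
$\nu'$ with the neutrinos of the second copy. For a left-handed Weyl field let
$\tilde\psi(t,{\bf x})=i\sigma^0\psi^\dagger(t,-{\bf x})$. The map
$\psi\to\tilde\psi$ acts as $i\gamma^0$ on the Majorana spinor built from
$\psi$, so it squares to $-1$. On each pair of an ordinary fermion and its
mirror partner we define
\begin{equation}\label{P}
{\sf P}:\quad\psi\to X\tilde\psi,\qquad {\sf P}^2=-XX^* .
\end{equation}
On the bosons, ${\sf P}$ exchanges $\phi$ with $\phi'^*$ and each gauge field
with the CP conjugate of its partner. A mass term is invariant if
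$X^T\M X=\M^*$.

The choice $X=\sigma_1$ has ${\sf P}^2=-1$. For one family it gives the matrix
of Ref.~\cite{FV}, with diagonal entries $l$ and $+l^*$, real off-diagonal
entry $d$, and $\delta m^2=4|ld|$. We choose $X=\sigma_2$, for which
${\sf P}^2=+1$. A common rephasing of the fermions turns $\sigma_2$ into
$i\sigma_2=\sigma_3\sigma_1$. The two parities thus differ by a change of sign
of all mirror fermions, which is free of anomalies. They are distinguished only
by terms that are odd in the mirror fermions, such as $D$.

We now show that {\it if the Lagrangian and the vacuum are invariant under
Eq.~(\ref{P}) with $X=\sigma_2$, the neutrino pole masses are degenerate in
pairs to all orders in perturbation theory.} Let $\psi$ contain all the neutral
fermions, light or heavy. By Lorentz invariance, the quadratic part of the
effective action is
\begin{equation}
K_{ab}\,\psi_a^\dagger\,\bar\sigma\!\cdot\!p\,\psi_b
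-\tfrac12B_{ab}\,\psi_a\psi_b
-\tfrac12\bar B_{ab}\,\psi_a^\dagger\psi_b^\dagger ,
\end{equation}
where $K$, $B=B^T$ and $\bar B=\bar B^T$ depend on $s=p^2$. We allow absorptive
parts, so $\bar B$ need not equal $B^*$. The field equations are
$K\bar\sigma\!\cdot\!p\,\psi=\bar B\psi^\dagger$ and
$K^T\sigma\!\cdot\!p\,\psi^\dagger=B\psi$. Eliminating $\psi^\dagger$ gives the
propagator
\begin{equation}
\langle\psi\psi^\dagger\rangle=i\,\sigma\!\cdot\!p\;Z(s)^{-1},\qquad
Z=sK-\bar B\,(K^T)^{-1}B .
\end{equation}
With the same gauge fixing in both sectors, invariance under ${\sf P}$ requires
$K^T=X^\dagger KX$ and $\bar B=X^TBX$. Since $X=X^\dagger=X^{-1}=-X^T$, these
conditions read $K^T=XKX$ and $\bar B=-XBX$. The first says that $W=XK$ is
antisymmetric. Together they give
\begin{equation}
XZ=sW+B\,W^{-1}B ,
\end{equation}
which is antisymmetric for every $s$. So is its inverse $Z^{-1}X$, and so is
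the residue of $Z^{-1}X$ at any pole. An antisymmetric matrix has even rank,
and the rank of the residue counts the Majorana states of that mass. This
proves the statement.

The argument uses neither lepton number nor renormalizability, and it holds for
any flavor structure. Its physical meaning is simple. The intrinsic parities of
a fermion and its antiparticle have product $-1$~\cite{Racah}. If
${\sf P}^2=+1$, a neutrino of parity $+1$ has a distinct antiparticle of parity
$-1$, with the same mass by CPT. At $\eta=0$ the neutrinos are therefore exact
Dirac particles, and yet they mediate double beta decay. This agrees with the
theorem of Schechter and Valle~\cite{SV} that the decay implies a nonzero
$\nu_e\nu_e$ mass entry. The entry is present, but it splits no pair.

{\it Uniqueness of the symmetry.}
It is natural to ask whether a smaller symmetry, without a mirror sector, could
do the same. Write the space of the six neutrinos as $A\oplus S$, where $A$ is
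spanned by the active flavor vectors $e_\alpha$ and $S$ is the sterile
subspace. For a general symmetric $\M$, let $b(u,w)=u^T\M w$. A symmetry
$\psi\to g\psi$ defines a unitary map with $b(gu,gw)=b(u,w)$. A symmetry
$\psi\to X\tilde\psi$ defines an antiunitary map $Ju=Xu^*$ with
$b(Ju,Jw)=b(u,w)^*$. Let $G$ be the group generated by these maps and $-1$.

We assume that each element of $G$ either sends every $e_\alpha$ to a multiple
of itself, or interchanges $A$ and $S$. This is what an unbroken symmetry of
the weak interactions must do. If it preserves the weak gauge group, it
preserves each flavor, because the charged lepton masses are distinct.
Otherwise it maps that group to a second copy, whose three neutrinos fill $S$.
We also assume that (i) the Dirac block $D$ is nonsingular, (ii)
$\M_{ee}\neq0$, and (iii) $\nu_e$ oscillates into both $\nu_\mu$ and
$\nu_\tau$. {\it Then either $G$ contains the real mirror parity, or
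arbitrarily small $G$-invariant changes of $\M$ make all six masses different.}

To see this, consider first a linear $g\in G$ with
$ge_\alpha=z_\alpha e_\alpha$. By (ii), $z_e=\pm1$. Since $g$ commutes with
$H$, the amplitude for $\nu_e\to\nu_\alpha$ vanishes unless $z_\alpha=z_e$. By
(iii), then, $g=z_e$ on $A$. For $u\in A$ and $w\in S$,
\[
b(u,\,z_e\,gw-w)=b(gu,gw)-b(u,w)=0 ,
\]
and (i) gives $gw=z_ew$. Hence $g=\pm1$. The square of any element of $G$ is
linear and preserves $A$, so it equals $\pm1$. For the same reason, $G$ has at
most one element, up to sign, of each of the three remaining types.

An antilinear $t$ that preserves $A$ has $t^2e_e=|z_e|^2e_e$, so $t^2=1$. For a
linear $c$ that interchanges $A$ and $S$,
\[
b(e_\alpha,ce_\beta)=b(ce_\alpha,c^2e_\beta)=c^2\,b(e_\beta,ce_\alpha).
\]
The left side is $D$ in the sterile basis $ce_\beta$. If $c^2=-1$, it is an
antisymmetric $3\times3$ matrix, which contradicts (i). Only an antilinear $J$
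that interchanges $A$ and $S$ can therefore have square $-1$. If it does, the
basis $e'_\alpha=-iJe_\alpha$ gives $Je_\alpha=ie'_\alpha$ and
$Je'_\alpha=-ie_\alpha$. This is $X=\sigma_2$.

In every other case all elements square to $+1$, so $G$ is Abelian. It is
generated by $-1$, at most one $c$, and at most one antilinear $J$. Decompose
the space into the eigenspaces of $c$, if $c$ is present. If $J$ is present, it
preserves each of them, and $J^2=1$ allows an orthonormal basis of vectors
fixed by $J$. Invariance then says only that $\M$ is block diagonal, and that
it is real if $J$ is present. Each block can be diagonalized by a unitary
congruence, which is orthogonal in the real case. The six diagonal entries can
then be varied independently without breaking $G$, which completes the proof.

In particular, a model whose sterile neutrinos are gauge singlets cannot
protect the degeneracy exactly and have $m_{\beta\beta}\neq0$ under these
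assumptions. The argument says nothing about approximate symmetries that the SM
interactions themselves break.

{\it Scalar potential and soft breaking.}
The only scalars are the two doublets, with potential
\begin{align}
V={}&-m_\phi^2(\phi^\dagger\phi+\phi'^\dagger\phi')
-\delta\,(\phi^\dagger\phi-\phi'^\dagger\phi')\nonumber\\
&+\lambda\bigl[(\phi^\dagger\phi)^2+(\phi'^\dagger\phi')^2\bigr]
+\lambda'(\phi^\dagger\phi)(\phi'^\dagger\phi') .
\end{align}
The $\delta$ term is the only gauge invariant ${\sf P}$-odd operator of
dimension two or less. It breaks the symmetry softly, so no other
${\sf P}$-odd counterterm is needed and a small $\delta$ is technically
natural. For $|\lambda'|<2\lambda$ and small $\delta$, the minimum has
$v=\langle\phi\rangle\simeq174$~GeV and $v'=\langle\phi'\rangle$ with
\[
v^2+v'^2=\frac{2m_\phi^2}{2\lambda+\lambda'},\qquad
v^2-v'^2=\frac{2\delta}{2\lambda-\lambda'} .
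\]
As in other models with unequal mirror scales~\cite{BM}, the dimension five
operators $(\ell\phi)^2$, $(\ell\phi)(\ell'\phi')$ and $(\ell'\phi')^2$ give
masses proportional to $v^2$, $vv'$ and $v'^2$. If their coefficients respect
${\sf P}$, the result is exactly Eq.~(\ref{mass}) with $e^\eta=v/v'$. Thus
\begin{equation}\label{eta}
\tanh\eta=\frac{\delta}{m_\phi^2}\,\frac{2\lambda+\lambda'}{2\lambda-\lambda'}
\simeq\frac{2\delta}{m_h^2} ,
\end{equation}
where $m_h$ is the Higgs mass and the last form holds for small $\lambda'$.
Equations~(\ref{gen}), (\ref{split}) and (\ref{eta}) are tree level relations.
By the all-orders result above, every loop correction to a splitting vanishes
with $\delta$.

{\it A mirror seesaw mechanism.}
To generate these operators, we add three pairs of heavy singlets $(N_i,N_i')$
transforming as in Eq.~(\ref{P}). We also require the neutrino couplings to be
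invariant under a separate sign change of $(\ell_i,\ell'_i,N_i,N_i')$ for each
$i$. Such sign symmetries are familiar from flavor models~\cite{Lam}. They are
broken only by the small charged lepton Yukawa couplings, whose
diagonalization produces an arbitrary $U$.

For each $i$, the doublet $(\ell_i\phi,\ell_i'\phi')$ couples to $(N_i,N_i')$
through a $2\times2$ matrix $Y_i$ with $\sigma_2^TY_i\sigma_2=Y_i^*$. Such a
matrix is $y_i\sigma_3$ times an $SU(2)$ matrix, with $y_i$ real. The $SU(2)$
factor can be absorbed in the singlets without changing $X$. The most general
couplings are therefore
\begin{equation}\label{L}
-{\cal L}=\sum_i\Bigl[y_i(\ell_i\phi N_i-\ell_i'\phi'N_i')+M_iN_iN_i'
+\tfrac12(\mu_iN_iN_i-\mu_i^*N_i'N_i')\Bigr]+{\rm h.c.},
\end{equation}
with $M_i$ real. At $\mu_i=0$ this is the mirror Dirac seesaw of
Ref.~\cite{Gu2}, to which Ref.~\cite{FGT} added small Majorana terms. Here
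$\mu_i$ may be as large as $M_i$. Integrating out the singlets gives the block
\begin{equation}
-y_i^2\begin{pmatrix}v&0\\0&-v'\end{pmatrix}
\begin{pmatrix}\mu_i&M_i\\M_i&-\mu_i^*\end{pmatrix}^{-1}
\begin{pmatrix}v&0\\0&-v'\end{pmatrix}
=\begin{pmatrix}e^\eta l_i&d_i\\d_i&-e^{-\eta}l_i^*\end{pmatrix},
\end{equation}
where
\begin{equation}
l_i=-\frac{y_i^2vv'\mu_i^*}{M_i^2+|\mu_i|^2},\qquad
d_i=\frac{y_i^2vv'M_i}{M_i^2+|\mu_i|^2} .
\end{equation}
This realizes Eqs.~(\ref{mass}) and (\ref{align}). A single seesaw scale
suppresses both kinds of mass, and no triplet or majoron is needed.

{\it Corrections and model parameters.}
Corrections that respect ${\sf P}$ cannot split the pairs, but they can disturb
the alignment. We bound their effect in vacuum at $\eta=0$. For general $M_L$
and $D$, the active-sterile block of $H$ is
\begin{equation}
C=M_L^*D-D^*M_L^* ,
\end{equation}
which vanishes for Eq.~(\ref{align}). Let $Q$ project on the sterile states and
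$\Pi_i$ on the three eigenspaces of $H$. Let ${\cal U}=e^{-iHx/2E}$ have
eigenvalues $f_i$. Then
\[
\Pi_i[Q,{\cal U}]\Pi_j=(f_j-f_i)\,\Pi_iQ\Pi_j,\qquad
\Pi_i[Q,H]\Pi_j=(m_{j0}^2-m_{i0}^2)\,\Pi_iQ\Pi_j .
\]
Both vanish for $i=j$. Otherwise $|f_j-f_i|\le2$, and the mass-squared
difference is at least $\Delta m^2_{21}$ in magnitude. In the Frobenius norm,
therefore, $\|[Q,{\cal U}]\|_F\le2\|[Q,H]\|_F/\Delta m_{21}^2$. Now
$\|[Q,H]\|_F^2=2\|C\|_F^2$, while by unitarity $\|[Q,{\cal U}]\|_F^2$ is twice
the summed conversion probability. At every distance and energy,
\begin{equation}\label{mis}
\sum_\alpha P(\nu_\alpha\to{\rm sterile})\le
\frac{4\|C\|_F^2}{(\Delta m^2_{21})^2} .
\end{equation}

The leading misalignment within the model comes from the $\tau$ Yukawa
coupling. In the leading logarithm it rescales $\nu_\tau$ and $\nu'_\tau$ in
$\M$ by a factor $1+\epsilon$, with
$|\epsilon|=(3y_\tau^2/32\pi^2)\ln(\Lambda/v)$~\cite{RG}. Here $\Lambda$ is the
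scale at which the sign symmetries are imposed, and
$|\epsilon|\lesssim4\times10^{-5}$ up to the Planck scale. To first order,
$C=2\epsilon(M_L^*\Pi_\tau D-D^*\Pi_\tau M_L^*)$, where $\Pi_\tau$ projects on
the $\tau$ flavor. Hence $\|C\|_F\le4|\epsilon|\max|l_i|\max|d_i|$. For the
spectrum in the table, the right side of Eq.~(\ref{mis}) is below
$3\times10^{-5}$.

Next consider ${\sf P}$-invariant Planck scale operators of arbitrary flavor
structure. To first order they give
$\|C\|_F\le2(\max m_i)(\|\delta M_L\|_F+\|\delta D\|_F)$. If the sum of these
norms is $10^{-5}\eV$, the conversion probability is below $10^{-3}$. In a
scheme based on lepton number, operators of this size give
$\delta m_2^2\sim10^{-7}\eV^2$ with maximal mixing, which is excluded. The
comparison assumes that gravity respects ${\sf P}$, as it would if ${\sf P}$
were a discrete gauge symmetry~\cite{gCP}.

The table corresponds, for example, to $y_i\sim10^{-2}$,
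$M_i\sim10^{11}$~GeV, $|\mu_i|=M_i/\sqrt3$ and
$\delta\simeq(0.1~{\rm MeV})^2$. The value of $\delta$ is not predicted. It
could come from a hidden sector that breaks ${\sf P}$ spontaneously. As an
order of magnitude, a ${\sf P}$-odd condensate $\Lambda_h^3$ with Planck
suppressed couplings gives $\delta\sim\Lambda_h^3/M_{\rm Pl}$, and the value
above needs $\Lambda_h$ of a few TeV.

For cosmology we adopt the usual conditions on a mirror world~\cite{Ber}. The
mirror temperature should be below about $0.3$ of ours. The two sectors must
also stay out of equilibrium, which calls for $|\lambda'|\lesssim10^{-8}$,
small kinetic mixing of the photons, and reheating well below $M_i$. Singlet
loops induce only $\lambda'\sim y_i^4/16\pi^2\sim10^{-10}$. Unequal
temperatures can arise from inflation even when the Lagrangian and the final
vacuum are symmetric~\cite{BV}. We have not built such a cosmology, nor have we
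made a global fit that includes the residual misalignment in matter.

{\it Conclusion.}
Three families of pseudo-Dirac neutrinos do not require an approximate lepton
number. A real mirror parity keeps the pairs degenerate to all orders for
Majorana masses of any size, and under the stated assumptions it is the only
symmetry that does so. In the seesaw model, the Majorana masses can be
$10^{-2}\eV$ instead of $10^{-9}\eV$, and one soft parameter controls all three
splittings. Its signature is double beta decay together with large but
non-maximal oscillation of astrophysical neutrinos into sterile states, related
by Eqs.~(\ref{split}) and (\ref{mbb}). Leptogenesis from the degenerate
singlets and a dynamical origin for $\delta$ remain to be studied.

\begin{thebibliography}{99}

\bibitem{W}
L. Wolfenstein, Nucl. Phys. {\bf B186} (1981) 147;
S.T. Petcov, Phys. Lett. {\bf B110} (1982) 245.
\bibitem{V}
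J.W.F. Valle, Phys. Rev. {\bf D27} (1983) 1672;
M. Doi, M. Kenmoku, T. Kotani, H. Nishiura, and E. Takasugi,
Prog. Theor. Phys. {\bf 70} (1983) 1331.
\bibitem{CK}
D. Chang and O.C.W. Kong, Phys. Lett. {\bf B477} (2000) 416.
\bibitem{BHST}
K.S. Babu, X.-G. He, M. Su, and A. Thapa, JHEP {\bf 08} (2022) 140.
\bibitem{FGT}
C.S. Fong, T. Gregoire, and A. Tonero, arXiv:2007.09158.
\bibitem{FL}
Z.-X. Fan and C. Liu, arXiv:2607.17825.
\bibitem{SNO}
Super-Kamiokande Collaboration, Phys. Rev. Lett. {\bf 85} (2000) 3999;
SNO Collaboration, Phys. Rev. Lett. {\bf 89} (2002) 011301.
\bibitem{GHJ}
A. de Gouv\^ea, W.-C. Huang, and J. Jenkins,
Phys. Rev. {\bf D80} (2009) 073007;
see also G. Leone, arXiv:2609.38233.
\bibitem{AFH}
G. Anamiati, R.M. Fonseca, and M. Hirsch, Phys. Rev. {\bf D97} (2018) 095008.
\bibitem{FGMP}
C.S. Fong, S. Gariazzo, J. Moncho, and Y. Porto, arXiv:2612.31132.
\bibitem{mir}
T.D. Lee and C.N. Yang, Phys. Rev. {\bf 104} (1956) 254;
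I.Yu. Kobzarev, L.B. Okun, and I.Ya. Pomeranchuk,
Sov. J. Nucl. Phys. {\bf 3} (1966) 837;
R. Foot, H. Lew, and R.R. Volkas, Phys. Lett. {\bf B272} (1991) 67.
\bibitem{Racah}
G. Racah, Nuovo Cim. {\bf 14} (1937) 322;
C.N. Yang and J. Tiomno, Phys. Rev. {\bf 79} (1950) 495;
S. Weinberg, {\it The Quantum Theory of Fields}, Vol.~I
(Cambridge, 1995), Sec.~5.5.
\bibitem{Dy}
I.T. Dyatlov, arXiv:1502.01501.
\bibitem{Iv}
I.P. Ivanov, arXiv:1712.02101.
\bibitem{FV}
R. Foot and R.R. Volkas, Phys. Rev. {\bf D52} (1995) 6595.
\bibitem{BNV}
V. Berezinsky, M. Narayan, and F. Vissani, Nucl. Phys. {\bf B658} (2003) 254.
\bibitem{Gu1}
P.-H. Gu, arXiv:1101.5106.
\bibitem{ADM}
R. Allahverdi, B. Dutta, and R.N. Mohapatra, arXiv:1008.1232;
J. Barry, R.N. Mohapatra, and W. Rodejohann,
Phys. Rev. {\bf D83} (2011) 113012.
\bibitem{Bea}
J.F. Beacom, N.F. Bell, D. Hooper, J.G. Learned, S. Pakvasa, and T.J. Weiler,
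Phys. Rev. Lett. {\bf 92} (2004) 011101.
\bibitem{KZ}
KamLAND-Zen Collaboration, Phys. Rev. Lett. {\bf 135} (2025) 262501.
\bibitem{SV}
J. Schechter and J.W.F. Valle, Phys. Rev. {\bf D25} (1982) 2951.
\bibitem{BM}
Z.G. Berezhiani and R.N. Mohapatra, Phys. Rev. {\bf D52} (1995) 6607.
\bibitem{Lam}
See, for example, C.S. Lam, Phys. Lett. {\bf B656} (2007) 193.
\bibitem{Gu2}
P.-H. Gu, Nucl. Phys. {\bf B872} (2013) 38;
K. Earl, C.S. Fong, T. Gregoire, and A. Tonero, JCAP {\bf 03} (2020) 036.
\bibitem{RG}
S. Antusch, M. Drees, J. Kersten, M. Lindner, and M. Ratz,
Phys. Lett. {\bf B519} (2001) 238. The same coefficient governs the Dirac
block, in which $\ell'\phi'$ acts as an SM singlet; see
M. Lindner, M. Ratz, and M.A. Schmidt, JHEP {\bf 09} (2005) 081.
\bibitem{gCP}
M. Dine, R.G. Leigh, and D.A. MacIntire,
Phys. Rev. Lett. {\bf 69} (1992) 2030;
K. Choi, D.B. Kaplan, and A.E. Nelson, Nucl. Phys. {\bf B391} (1993) 515.
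\bibitem{Ber}
For a review, see Z. Berezhiani, Int. J. Mod. Phys. {\bf A19} (2004) 3775.
\bibitem{BV}
V. Berezinsky and A. Vilenkin, Phys. Rev. {\bf D62} (2000) 083512.

\end{thebibliography}
\end{document}
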